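\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Algorithmic Persuasion with Externalities, in the Worst Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study private persuasion of receivers who play an arbitrary finite game with one another, when the sender cannot choose their equilibrium. Algorithmic work on persuasion has largely avoided this problem, either by excluding externalities, as Dughmi and Xu do, or by letting the sender select the equilibrium. We evaluate a signaling scheme at its worst correlated equilibrium with regret at most $\rho$. This is the payoff that the sender can count on when the receivers learn how to respond.

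When each receiver has a bounded number $k$ of actions, our results are positive. First, we prove a revelation principle for the worst equilibrium, in which a signal names a \emph{deviation} instead of an action. For $\rho>0$ it implies that $(k/\rho\eps)^{O(k^2)}$ signals per receiver suffice to come within $\eps$ of the optimum, regardless of the numbers of receivers and states. Second, for every class of interaction networks, persuasion with arbitrary externalities has an additive PTAS if and only if persuasion without externalities does, and if and only if constraint satisfaction does. This yields a PTAS for planar networks, dense networks and large anonymous games. Third, against the worst no-swap-regret learners, a sender who adapts to the history of play does no better than one who fixes a single scheme.

When $k$ is unbounded, we show that approximating the sender's optimum is coNEXP-complete, already for two receivers, and that exponentially many signals can be necessary.
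\end{abstract}

\section{Introduction}

In a persuasion problem, a \emph{sender} observes a state of nature and decides what each of several \emph{receivers} learns about it. If the receivers' payoffs depend on each other's actions, then her signals define a game of incomplete information, and that game may have many equilibria. The standard theory assumes that the receivers play the one she likes best. It then suffices to recommend actions, and the optimal recommendations solve a linear program \cite{KG11,BM16}.

This assumption is hard to defend in many of the applications that motivate the subject. A regulator may advise depositors to stay, and it may be an equilibrium for all of them to do so, but it may also be an equilibrium for all of them to run. A sender who plans for the worst equilibrium can gain from signals much richer than recommendations. Without a bound on the number of signals, it is not clear that her problem admits any algorithm at all.

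Dughmi and Xu \cite{DX17} single out externalities, and the questions of equilibrium selection and computation that come with them, as the main obstacle to an algorithmic theory of private persuasion. They develop such a theory for receivers with no externalities, and show that optimal signaling is then equivalent to a purely combinatorial optimization problem. We prove an equivalence of this kind with arbitrary externalities and adversarial equilibrium selection, and we determine the complexity of the general problem.

\subsection*{Our Model and its Motivation}

We allow any finite game and any sender objective. The sender commits to a private signaling scheme with as many signals as she likes. The receivers then play a correlated equilibrium of the resulting game, with total regret at most $\rho$. Their correlation device is independent of the state and the signals, so the sender remains their only source of information. The \emph{guarantee} of a scheme is the sender's expected utility in the worst such equilibrium.

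We use this solution concept for two reasons. It is what learning produces: receivers who run a standard no-swap-regret algorithm for each signal reach such an equilibrium quickly, without knowing the scheme. It is also conservative: the guarantee holds in every Bayes--Nash equilibrium. In games of strategic complements with a monotone objective, the guarantee at $\rho=0$ is exactly the utility in the worst Bayes--Nash equilibrium.

\subsection*{Context: Best-Case and Worst-Case Persuasion}

The model without externalities is due to Arieli and Babichenko \cite{AB19}, and its complexity has been studied for both private and public signals \cite{BB17,DX17,Xu20}; see \cite{Dughmi17} for a survey. Algorithms for games with externalities, such as singleton congestion games \cite{ZNX22} and games with few receiver types \cite{SGK24}, let the sender select the equilibrium.

Adversarial selection has mostly been studied in economics \cite{BM19}. Mathevet, Perego and Taneva \cite{MPT20} recast it as optimization over distributions of belief hierarchies. Morris, Oyama and Takahashi \cite{MOT24} characterize the implementable outcomes of binary-action supermodular games by linear inequalities. Other work treats public signals in global games \cite{IP25}, bilateral commitment \cite{Ziegler20}, and rationalizable play \cite{Veiel25}. For a single receiver, Yang and Zhang \cite{YZ24} study the worst approximate best response, and Lin and Chen \cite{LC25}, following \cite{DSS19}, bound what a sender can obtain from a no-swap-regret learner. We know of no earlier bound on the number of signals, and no earlier approximation scheme, for the worst equilibrium of a general game.

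Our starting point is linear programming duality for correlated equilibria \cite{HS89}. Myerson \cite{Myerson97} uses the dual variables to shrink a game, and Brooks and Du \cite{BD} use them to simplify information structures and mechanisms in robust mechanism design. We use them as the signals themselves.

\subsection*{Our Results and Techniques}

In Section~\ref{sec:revelation} we prove a revelation principle. The guarantee of any scheme has a dual certificate, which attaches to each signal a \emph{plan}: a randomized rule for switching from one action to another. Signals with the same plan can be merged, because merging preserves the certificate and only removes strategies from the receivers. So the sender may as well send the plans. For $\rho>0$ the plans can be rounded, which bounds the number of signals. With binary actions, $O(1/(\rho\eps)^2)$ signals per receiver suffice in every game.

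Section~\ref{sec:equivalence} contains our main algorithmic result. For games on networks with a bounded number of actions, externalities and adversarial selection do not affect whether an additive PTAS exists: one exists exactly on those classes of networks where constraint satisfaction has one. The revelation principle turns persuasion into a zero-sum game in which both sides have exponentially many strategies and only approximate best responses. We solve that game in a constant number of rounds, by placing an online learner between each side and the other.

In Section~\ref{sec:learning} we show that the optimal guarantee at $\rho=0$ is the value of repeated persuasion against no-swap-regret learners, even if the sender may change her signals adaptively.

In Section~\ref{sec:hardness} we let the number of actions grow. The best-case problem for two receivers is a linear program of polynomial size. The worst-case problem is coNEXP-hard to approximate within any constant factor, and our revelation principle gives the matching upper bound. The lower bound also holds for the worst Bayes--Nash equilibrium.

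Our algorithms have three limitations. They require $\rho>0$: the optimum converges to its value at $\rho=0$, but we give no rate. Their benchmark is the best guarantee against correlated play, which can be smaller than the best guarantee against Nash play. Finally, the constants in their running times are very large.

\section{Preliminaries}

\subsection{Basic Setup}
There are $n$ receivers, and a state $\theta$ drawn from a common prior $\lambda$ on a finite set $\Theta$. Each receiver chooses an action in $[k]$, where $k\ge2$. At the action profile $a\in[k]^n$, the sender obtains $f_\theta(a)\in[0,1]$ and receiver $i$ obtains $u_i(\theta,a)\in[0,w_i]$. We call $w_i$ the \emph{stake} of receiver $i$, and normalize so that $\sum_i w_i\le1$. The game has \emph{no externalities} if each $u_i$ depends only on $\theta$ and $a_i$.

A \emph{signaling scheme} $\varphi$ consists of finite signal sets $\Sigma_1,\dots,\Sigma_n$ and, for each state $\theta$, a distribution $\varphi(\theta)$ over signal profiles $\sigma=(\sigma_1,\dots,\sigma_n)$. Receiver $i$ observes only $\sigma_i$.

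\subsection{Equilibria and Guarantees}
A \emph{strategy} is a map $s_i:\Sigma_i\to[k]$, and we write $s(\sigma)=(s_i(\sigma_i))_{i}$. A \emph{play} is a distribution $p$ over strategy profiles. Draw $\theta\sim\lambda$ and $\sigma\sim\varphi(\theta)$, independently draw $s\sim p$, and let $a=s(\sigma)$. The \emph{regret} of receiver $i$ is
\[
R_i=\max_{d_i:\Sigma_i\times[k]\to[k]}\ \Ex\big[u_i(\theta,d_i(\sigma_i,a_i),a_{-i})-u_i(\theta,a)\big]\ \ge 0.
\]
The play is a \emph{$\rho$-equilibrium} if $\sum_iR_i\le\rho$. Thus $\rho$ bounds regret as a fraction of the total stake. The $0$-equilibria are the agent-normal-form correlated equilibria \cite{Forges93}. They include all Bayes--Nash equilibria, so they always exist. We define
\[
G_\rho(\varphi)=\min\{\Ex f_\theta(a): p\text{ is a $\rho$-equilibrium of }\varphi\},
\qquad \OPT_\rho=\sup_\varphi G_\rho(\varphi).
\]
The supremum ranges over schemes with any number of signals.

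\subsection{Input Models}
The prior is given explicitly, and computing a scheme means listing its nonzero probabilities. In the \emph{normal form} model, $f$ and the $u_i$ are given as tables. In the \emph{network} model we are given a hypergraph $H=([n],E)$, whose edges have size at most a constant $r$, and the utilities are
\[
f_\theta(a)=\frac1{|E|}\sum_{e\in E}f_e(\theta,a_e),\qquad
u_i(\theta,a)=\frac1{r|E|}\sum_{e\ni i}u_{i,e}(\theta,a_e).
\]
Here $a_e$ is the restriction of $a$ to $e$, and $f_e$ and $u_{i,e}$ are arbitrary tables with entries in $[0,1]$. The stakes are $w_i=\deg(i)/(r|E|)$. Graphs give polymatrix games, and taking neighborhoods as edges gives graphical games of bounded degree.

Let $\mathcal H$ be a class of such hypergraphs. We say that \emph{persuasion has a PTAS on $\mathcal H$} if, for all fixed $k$ and $\rho,\eps>0$, a polynomial-time algorithm computes a scheme $\varphi$ with $G_\rho(\varphi)\ge\OPT_\rho-\eps$ for every game on a member of $\mathcal H$. Algorithms may be randomized.

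\subsection{Constraint Satisfaction and Online Learning}
A \emph{constraint satisfaction problem} (CSP) on $H$ with alphabet $[g]$ is given by tables $C_e:[g]^e\to[0,1]$. The value of an assignment $x\in[g]^n$ is $\frac1{|E|}\sum_eC_e(x_e)$. We say that \emph{CSP has a PTAS on $\mathcal H$} if, for all fixed $g$ and $\delta>0$, an assignment within an additive $\delta$ of the maximum can be found in polynomial time. Since values can be evaluated, repetition makes the failure probability of such an algorithm negligible.

We use two standard regret bounds, both valid for every sequence of at most $T$ rounds. For linear functions whose gradients have norm at most $G$, projected online gradient descent on a convex set of diameter $R$ has total regret $O(RG\sqrt T)$ \cite{Zinkevich03}. For $k$ experts with rewards in $[0,1]$, the distributions chosen by Hedge have total regret $O(\sqrt{T\log k})$ \cite{FS97}.

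\section{A Revelation Principle for the Worst Equilibrium}\label{sec:revelation}

In this section we identify a canonical family of signals. A \emph{plan} is a $k\times k$ stochastic matrix $y_i$, read as an instruction to switch from action $a_i$ to action $b$ with probability $y_i(a_i,b)$. Its gain to receiver $i$ is
\[
\Delta_i(\theta,y_i,a)=\sum_{b}y_i(a_i,b)\,u_i(\theta,b,a_{-i})-u_i(\theta,a).
\]
A \emph{plan scheme} is a scheme whose signals are plans. For $\beta\ge0$ and a plan scheme $\psi$, define
\[
L_\beta(\theta,y,a)=f_\theta(a)+\beta\sum_i\Delta_i(\theta,y_i,a),\qquad
W_\beta(\psi)=\min_s\ \Ex_{\theta\sim\lambda,\;y\sim\psi(\theta)}\,L_\beta(\theta,y,s(y)).
\]
The minimum is over all strategy profiles, with no equilibrium condition. If $W_\beta(\psi)$ is large, then whatever the receivers do, either the sender does well or the receivers would gain by applying the plans they were sent.

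A plan is \emph{$K$-uniform} if its entries are multiples of $1/K$, and a plan scheme is $K$-uniform if all its signals are. There are at most $N=(K+1)^{k(k-1)}$ such plans.

\begin{theorem}\label{thm:revelation}
The following hold in every game.
\begin{enumerate}
\item[(a)] Let $\rho\ge0$. Every plan scheme $\psi$ satisfies $G_\rho(\psi)\ge W_\beta(\psi)-\beta\rho$ for all $\beta\ge0$, and
\[
\OPT_\rho=\sup_{\beta\ge0}\ \sup_{\text{plan schemes }\psi}\ \big(W_\beta(\psi)-\beta\rho\big).
\]
\item[(b)] Let $\rho,\eps>0$ and $K=\lceil k/(\rho\eps)\rceil$, and let $\mathcal B$ be the set of multiples of $\eps/2$ in $[0,1/\rho]$. Then
\[
V:=\max_{\beta\in\mathcal B}\ \max_{K\text{-uniform }\psi}\ \big(W_\beta(\psi)-\beta\rho\big)\ \ge\ \OPT_\rho-\eps .
\]
In particular, some scheme with at most $N$ signals per receiver has guarantee at least $\OPT_\rho-\eps$.
\end{enumerate}
\end{theorem}

The proof rests on a dual description of the guarantee of a fixed scheme. Below, $D=(D_1,\dots,D_n)$ ranges over tuples in which $D_i$ maps $\Sigma_i$ to plans, and $D(\sigma)=(D_i(\sigma_i))_i$.

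\begin{lemma}\label{lem:dual}
For every scheme $\varphi$ and every $\rho\ge0$,
\begin{equation}\label{eq:dual}
G_\rho(\varphi)=\max_{\beta\ge0,\;D}\ \Big(\min_s\ \Ex\,L_\beta(\theta,D(\sigma),s(\sigma))-\beta\rho\Big).
\end{equation}
If $\rho>0$, then every maximizer has $\beta\le1/\rho$.
\end{lemma}
\begin{proof}
For a profile $d=(d_1,\dots,d_n)$ of deviations, let $h(d,s)$ be the sum over $i$ of the expected gain to receiver $i$ from applying $d_i$ unilaterally at the strategy profile $s$. A play $p$ is a $\rho$-equilibrium if and only if $\sum_sp(s)h(d,s)\le\rho$ for every $d$. Hence $G_\rho(\varphi)$ is the value of a feasible, bounded linear program in $p$. By duality,
\[
G_\rho(\varphi)=\max_{\mu\ge0}\ \min_s\Big(\Ex f_\theta(s(\sigma))+\sum_d\mu_d\,\big(h(d,s)-\rho\big)\Big).
\]
Write $\mu$ as $\beta$ times a probability distribution over $d$, and let $D_i(\sigma_i)(a_i,b)$ be the probability that $d_i(\sigma_i,a_i)=b$. Then $\sum_d\mu_dh(d,s)=\beta\,\Ex\sum_i\Delta_i(\theta,D_i(\sigma_i),s(\sigma))$. Every $D$ arises from some distribution over $d$, which proves \eqref{eq:dual}.

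When $s$ is drawn from a $0$-equilibrium, the expected gain of every $D$ is at most $0$. So the expression maximized in \eqref{eq:dual} is at most $1-\beta\rho$. Its maximum is nonnegative, and the bound on $\beta$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:revelation}]
The inequality in (a) is \eqref{eq:dual} with each $D_i$ the identity map. It shows that $\OPT_\rho$ is at least the supremum in (a).

For the converse, take any scheme $\varphi$ and a maximizer $(\beta,D)$ of \eqref{eq:dual}. Let $\psi$ draw $\sigma\sim\varphi(\theta)$ and send $D_i(\sigma_i)$ to receiver $i$. If $s'$ is a strategy profile for $\psi$, then $s_i=s_i'\circ D_i$ is a strategy profile for $\varphi$, and
\[
\Ex_{\psi}\,L_\beta(\theta,y,s'(y))=\Ex_\varphi\,L_\beta(\theta,D(\sigma),s(\sigma))\ \ge\ G_\rho(\varphi)+\beta\rho .
\]
Thus $W_\beta(\psi)-\beta\rho\ge G_\rho(\varphi)$, which proves (a).

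For (b), round each plan $D_i(\sigma_i)$ to a $K$-uniform plan $\widehat D_i(\sigma_i)$, moving each entry by at most $1/K$. Each row moves by at most $k/(2K)$ in total variation. So for every $(\theta,a)$, the gain $\Delta_i$ changes by at most $w_ik/(2K)$, and $L_\beta$ changes by at most $\beta k/(2K)\le\eps/2$. Let $\psi$ send $\widehat D_i(\sigma_i)$, and repeat the argument above with $s_i=s_i'\circ\widehat D_i$. This gives $W_\beta(\psi)-\beta\rho\ge G_\rho(\varphi)-\eps/2$. Since $|\sum_i\Delta_i|\le1$, rounding $\beta$ down to $\mathcal B$ loses at most another $\eps/2$. Hence $V\ge G_\rho(\varphi)-\eps$ for every $\varphi$.
\end{proof}

Let $Y$ be the set of $K$-uniform plans, and let $Z=[k]^Y$ be the set of strategies that one receiver can use in response to them. For fixed $\beta$, the inner maximum in (b) is the value of a finite zero-sum game. The minimax theorem gives
\begin{equation}\label{eq:minimax}
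\max_{K\text{-uniform }\psi}W_\beta(\psi)=\min_{p\in\Delta(Z^n)}\ \sum_\theta\lambda(\theta)\max_{y\in Y^n}\ \Ex_{s\sim p}\,L_\beta(\theta,y,s(y)).
\end{equation}

\begin{corollary}\label{cor:normal}
For fixed $k$ and $\rho,\eps>0$, a scheme with guarantee at least $\OPT_\rho-\eps$ can be computed in polynomial time for games in normal form, with any numbers of receivers and states.
\end{corollary}
\begin{proof}
For each $\beta\in\mathcal B$, the left side of \eqref{eq:minimax} is a linear program with $|\Theta|N^n+1$ variables and, apart from nonnegativity, at most $k^{nN}+|\Theta|$ constraints. The input has at least $|\Theta|k^n$ entries, and $N$ is constant.
\end{proof}

We make three remarks. First, without externalities the best deviation is the same for every play, namely to switch to an optimal action given the signal. Each plan is then a constant map, that is, an action, and we recover the usual revelation principle.

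Second, \eqref{eq:dual} shows that each scheme $\varphi$ has a $\beta$ with $G_\rho(\varphi)\ge G_0(\varphi)-\beta\rho$ for all $\rho$. Hence $G_\rho(\varphi)\uparrow G_0(\varphi)$ and $\OPT_\rho\uparrow\OPT_0$ as $\rho\downarrow0$.

Third, suppose that in every state $f_\theta$ is nondecreasing and each $u_i$ has increasing differences in $a_i$ and $a_j$ for all $j\ne i$. The game among the pairs $(i,\sigma_i)$ is then supermodular. It has a pure Nash equilibrium that lies below every profile surviving iterated strict dominance \cite{MR90}, and every $0$-equilibrium is supported on surviving profiles. So Theorem~\ref{thm:revelation}(a) at $\rho=0$ characterizes the optimal worst-case \emph{Nash} payoff of such games, for any number of actions.

The following version of the electronic mail game \cite{Rubinstein89,KM97} shows that part (b) has no analogue at $\rho=0$.

\begin{example}[Unboundedly Many Signals at Zero Regret]\upshape
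Two receivers decide whether to invest, and the sender's utility is the fraction who do. One state is \emph{rare} and has probability $q>0$. Before normalization, abstaining pays $0$. Investing pays $2$ if the other receiver invests or the state is rare, and $-1$ otherwise. So investing is strictly better exactly when this event has probability above $1/3$.

Draw $m\in\{0,\dots,m_0\}$ with probability proportional to $(3/2)^m$. For large $m_0$ we can arrange that $m=0$ occurs only in the rare state. Tell the first receiver $\lceil m/2\rceil$ and the second $\lfloor m/2\rfloor$. Each signal gives probability at least $2/5$ to the smallest $m$ consistent with it. By induction on $m$, both receivers invest in every $0$-equilibrium, so $\OPT_0=1$.

Now consider any scheme with at most $N$ signals per receiver. Start with everyone abstaining, and switch one signal at a time to investing whenever that is strictly better. This ends in a pure Bayes--Nash equilibrium. If $x$ is the current expected number of investors, a signal that switches has probability at most $3(x+q)$. So each of the at most $2N$ switches multiplies $x+q$ by at most $4$. The guarantee is at most $16^Nq$, which tends to $0$ with $q$.
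\end{example}

\section{Equivalence Between Persuasion and Constraint Satisfaction}\label{sec:equivalence}

In this section we turn to the network model, where the linear program of Corollary~\ref{cor:normal} is exponentially large on both sides.

\begin{theorem}\label{thm:equivalence}
For every class $\mathcal H$ of hypergraphs with edges of size at most $r$, the following are equivalent.
\begin{enumerate}
\item[(i)] Persuasion has a PTAS on $\mathcal H$.
\item[(ii)] Persuasion has a PTAS on $\mathcal H$ for games with two states and no externalities.
\item[(iii)] CSP has a PTAS on $\mathcal H$.
\end{enumerate}
The reduction from persuasion to CSP makes $O(|\Theta|)$ calls to the CSP algorithm, with a constant that depends only on $k,r,\rho$ and $\eps$.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). We next show that (iii) implies (i). Fix $K$, $\mathcal B$, $Y$ and $Z$ as in Section~\ref{sec:revelation}; they have constant size. Put $B=1+1/\rho$ and $\delta=\eps/4$, and fix $\beta\in\mathcal B$.

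For an edge $e$, plans $y_e\in Y^e$ and strategies $\tau\in Z^e$, let $a_i=\tau_i(y_i)$ for $i\in e$, and define
\[
\ell_e(\theta,y_e,\tau)=f_e(\theta,a_e)+\frac\beta r\sum_{i\in e}\Big(\sum_by_i(a_i,b)\,u_{i,e}(\theta,b,a_{e\setminus i})-u_{i,e}(\theta,a_e)\Big)\in[-B,B].
\]
Then $L_\beta(\theta,y,s(y))=\frac1{|E|}\sum_e\ell_e(\theta,y_e,s_e)$. Consider vectors indexed by the pairs $(e,\tau)$, with inner product $\ip{v}{v'}=\frac1{|E|}\sum_{e,\tau}v(e,\tau)v'(e,\tau)$. Represent a strategy profile $s$ and a $K$-uniform scheme $\psi$ by
\[
\chi_s(e,\tau)=\mathbf 1[\tau=s_e],\qquad c_\psi(e,\tau)=\Ex_{\theta\sim\lambda,\;y\sim\psi(\theta)}\,\ell_e(\theta,y_e,\tau).
\]
Then $W_\beta(\psi)=\min_s\ip{c_\psi}{\chi_s}$. Let $\mathcal P$ be the set of vectors $\zeta$ such that $\zeta(e,\cdot)$ is a probability distribution for each $e$; we impose no consistency between edges. Let $\mathcal Q$ be the set of vectors with entries in $[-B,B]$. Note that $\chi_s\in\mathcal P$ and $-c_\psi\in\mathcal Q$.

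The CSP algorithm, run with accuracy $\delta/(2B)$ on rescaled tables, provides two subroutines.
\begin{itemize}
\item Given $\zeta\in\mathcal P$, find a $K$-uniform scheme that maximizes $\ip{c_\psi}{\zeta}$ to within $\delta$. For each state $\theta$, solve the CSP with alphabet $Y$ and tables $y_e\mapsto\sum_\tau\zeta(e,\tau)\ell_e(\theta,y_e,\tau)$, and send its solution in that state.
\item Given $\xi\in\mathcal Q$, find a profile $s$ that maximizes $\ip{\xi}{\chi_s}$ to within $\delta$. This is a CSP with alphabet $Z$.
\end{itemize}
We run two online learners. The first chooses $\zeta^t\in\mathcal P$ and acts as a proxy for the receivers. The second chooses $\xi^t\in\mathcal Q$ and penalizes the proxy for straying from genuine strategy profiles. Each subroutine responds only to a learner. (Online learning with approximate optimization oracles was studied in \cite{KKL09}.) In round $t=1,\dots,T$:
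\begin{enumerate}
\item Apply the first subroutine to $\zeta^t$ to obtain $\psi^t$, and the second to $\xi^t$ to obtain $s^t$.
\item Give the first learner the loss function $\zeta\mapsto\ip{c_{\psi^t}+\xi^t}{\zeta}$.
\item Give the second learner the reward function $\xi\mapsto\ip{\xi}{\zeta^t-\chi_{s^t}}$.
\end{enumerate}
Both $\mathcal P$ and $\mathcal Q$ are products over the edges, and each learner runs gradient descent separately on each factor. A factor has dimension at most $J=|Z|^r$, so each learner has average regret $O(B\sqrt{J/T})$. We choose a constant $T$ for which this is at most $\delta$. Let $\bar\psi$ be the uniform mixture of $\psi^1,\dots,\psi^T$, and let
\[
F=\frac1T\sum_t\Big(\ip{c_{\psi^t}}{\zeta^t}+\ip{\xi^t}{\zeta^t-\chi_{s^t}}\Big).
\]

\begin{claim}\label{claim:saddle}
Every $K$-uniform scheme $\psi$ satisfies $W_\beta(\psi)-2\delta\le F\le W_\beta(\bar\psi)+2\delta$.
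\end{claim}
\begin{proof}
Fix a profile $s$. Compare the first learner with $\chi_s$, and then use the guarantee of the second subroutine:
\[
F\le\frac1T\sum_t\Big(\ip{c_{\psi^t}}{\chi_s}+\ip{\xi^t}{\chi_s-\chi_{s^t}}\Big)+\delta\le\ip{c_{\bar\psi}}{\chi_s}+2\delta .
\]
Minimizing over $s$ gives the upper bound. For the lower bound, use the guarantee of the first subroutine, and compare the second learner with $-c_\psi$:
\[
F\ge\frac1T\sum_t\Big(\ip{c_\psi}{\zeta^t}-\ip{c_\psi}{\zeta^t-\chi_{s^t}}\Big)-2\delta
=\frac1T\sum_t\ip{c_\psi}{\chi_{s^t}}-2\delta\ge W_\beta(\psi)-2\delta.\qedhere
\]
\end{proof}

Run this procedure for every $\beta\in\mathcal B$, and output the scheme $\bar\psi$ from the run that maximizes $F-\beta\rho$. By Theorem~\ref{thm:revelation} and the claim,
\[
G_\rho(\bar\psi)\ge F-\beta\rho-2\delta\ge V-4\delta\ge\OPT_\rho-2\eps .
\]
The algorithm makes $|\mathcal B|\,T(|\Theta|+1)$ calls and otherwise runs in polynomial time. Halving $\eps$ gives (i).

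Finally we show that (ii) implies (iii). Take a CSP on $H$ with alphabet $[g]$, an optimal assignment $x^*$ of value $v^*$, and an accuracy $\delta$. Let $\theta$ be uniform on $\{-1,1\}$, and let the actions be $\pm1/g,\pm2/g,\dots,\pm1$. Set
\[
u_{i,e}(\theta,a_e)=1-(a_i-\theta)^2/4,\qquad f_e(\theta,a_e)=C_e\big((g|a_i|)_{i\in e}\big).
\]
Consider the scheme that sends receiver $i$ the signal $\theta x_i^*/g$ with probability $(1+x_i^*/g)/2$, and its negation otherwise. Then $\Ex[\theta\mid\sigma_i]=\sigma_i$. In any play, switching to the action $\sigma_i$ therefore gains $w_i\Ex(a_i-\sigma_i)^2/4\ge w_i\Pr[a_i\ne\sigma_i]/(4g^2)$. So in a $\rho$-equilibrium, the expected fraction of edges containing a receiver with $a_i\ne\sigma_i$ is at most $r\sum_iw_i\Pr[a_i\neq\sigma_i]\le4rg^2\rho$. For $\rho=\delta/(8rg^2)$ we obtain $\OPT_\rho\ge v^*-\delta/2$.

Use (ii) with $\eps=\delta/2$ to compute a scheme, and compute a best response for each of its signals. These responses form a $0$-equilibrium, so the sender's expected utility under them is at least $v^*-\delta$. Some signal profile in the support then yields an assignment of value at least $v^*-\delta$, and we find it by enumeration.
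\end{proof}

We give three applications. Call a game \emph{large anonymous} if $u_i(\theta,a)=\frac1nU_i(\theta,a_i,h(a_{-i}))$ and $f_\theta(a)=\Phi(\theta,h(a))$, where $h(\cdot)$ is the empirical distribution of a list of actions. Here $U_i$ and $\Phi$ take values in $[0,1]$, can be evaluated efficiently, and are $\Lambda$-Lipschitz in $h$ with respect to the $\ell_1$ norm, for a constant $\Lambda$. The functions $U_i$ may all differ, and need not be monotone.

\begin{corollary}\label{cor:classes}
Persuasion has a PTAS (a) on planar graphs, and more generally on graphs that exclude a fixed minor; (b) on hypergraphs with $\Omega(n^r)$ edges; and (c) for large anonymous games. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, it has no PTAS on the class of all graphs.
\end{corollary}
\begin{proof}
CSP has a PTAS in case (a) \cite{Baker94,DHK05} and in case (b) \cite{AKK99,YZ14}. On general graphs it is NP-hard to approximate within some additive constant \cite{ALMSS98}.

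For (c), take the complete $r$-uniform hypergraph, and set $u_{i,e}=U_i(\theta,a_i,h(a_{e\setminus i}))$ and $f_e=\Phi(\theta,h(a_e))$. The empirical distribution of a random sample of at least $r-1$ receivers has expected $\ell_1$ error at most $\sqrt{k/(r-1)}$. So this network game changes $f$ by at most $\eta=\Lambda\sqrt{k/(r-1)}$, and each $u_i$ by at most $\eta/n$. By Lemma~\ref{lem:dual}, the guarantee of every scheme changes by at most $\eta(1+2/\rho)$. Choose a large constant $r$ and apply (b), or Corollary~\ref{cor:normal} if $n<r$.
\end{proof}

\section{Optimality of a Fixed Scheme Against Learning Receivers}\label{sec:learning}

In this section we show that the guarantee is the right benchmark when receivers learn. The connection between learning and correlated equilibrium is standard \cite{BlumM07,HST15}. The new point is that adaptivity does not help the sender, which extends a single-receiver phenomenon \cite{DSS19,LC25} to games with externalities.

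Fix finite signal sets, and repeat the game for $T$ rounds. In round $t$, each receiver privately chooses a strategy $s_i^t$, using his past observations and random bits that the receivers may share. A fresh state $\theta^t\sim\lambda$ is drawn. The sender sees $\theta^t$ and the entire history of earlier rounds, and sends any signals $\sigma^t$ she likes. Receiver $i$ plays $a_i^t=s_i^t(\sigma_i^t)$, and then learns $u_i(\theta^t,b,a^t_{-i})$ for every $b$. Let
\[
\Reg=\sum_i\max_{d_i}\frac1T\sum_t\Big(u_i(\theta^t,d_i(\sigma_i^t,a_i^t),a_{-i}^t)-u_i(\theta^t,a^t)\Big),
\qquad \bar f=\frac1T\sum_tf_{\theta^t}(a^t).
\]

\begin{theorem}\label{thm:learning}
\begin{enumerate}
\item[(a)] If the sender uses a fixed scheme $\varphi$ and $\Ex\,\Reg\le\rho$, then $\Ex\bar f\ge G_\rho(\varphi)$. Hence, for every $\eps>0$, some fixed scheme earns $\OPT_0-\eps-o(1)$ against all receivers whose expected regret vanishes.
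\item[(b)] For all signal sets and every $T$, there are algorithms for the receivers such that, against every sender, $\Ex\,\Reg=O(T^{-1/4})$ and $\Ex\bar f\le\OPT_0+O(T^{-1/4})$. The constants depend only on $k$ and $\max_i|\Sigma_i|$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), let $p$ be the average over $t$ of the distribution of $s^t$. Since $s^t$ is independent of $(\theta^t,\sigma^t)$, the play $p$ gives the sender $\Ex\bar f$ and has total regret at most $\Ex\,\Reg$. The second statement follows because $G_\rho(\varphi)\to G_0(\varphi)$ as $\rho\to0$.

For (b), let $\beta=T^{1/4}$ and $K=\lceil T^{1/2}\rceil$. By Theorem~\ref{thm:revelation}(a) and \eqref{eq:minimax}, there is a distribution $p^*$ over $Z^n$ with
\begin{equation}\label{eq:universal}
\sum_\theta\lambda(\theta)\max_{y\in Y^n}\Ex_{z\sim p^*}L_\beta(\theta,y,z(y))\le\OPT_0 .
\end{equation}
Receiver $i$ keeps one copy of Hedge for each pair $(\sigma_i,a_i)$. He updates it in the rounds where he receives $\sigma_i$ and plays $a_i$, giving expert $b$ the reward $u_i(\theta^t,b,a_{-i}^t)$. At the start of round $t$, the current distributions of the $k$ copies for signal $\sigma_i$ form the rows of a plan $D_i^t(\sigma_i)$. Let $\widehat D_i^t(\sigma_i)$ be its $K$-uniform rounding. The receivers draw a fresh $z^t\sim p^*$ with their shared bits, and play $s_i^t=z_i^t\circ\widehat D_i^t$.

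Let $y^t=\widehat D^t(\sigma^t)$, so that $a^t=z^t(y^t)$. The profile $z^t$ is independent of $(\theta^t,y^t)$. Hence \eqref{eq:universal} gives $\Ex L_\beta(\theta^t,y^t,a^t)\le\OPT_0$. The regret bound for Hedge, summed over the copies, together with the rounding error $k/(2K)$, gives
\[
\frac1T\sum_t\sum_i\Delta_i(\theta^t,y_i^t,a^t)\ge\Reg-O(T^{-1/2})
\]
on every sample path. Therefore $\Ex\bar f+\beta\,\Ex\,\Reg\le\OPT_0+O(T^{-1/4})$. Both terms on the left are nonnegative and $\OPT_0\le1$, so both bounds follow.
\end{proof}

\section{Hardness of Persuasion with Many Actions}\label{sec:hardness}

In this section we let $k$ be part of the input, and determine the complexity of the problem.

\begin{theorem}\label{thm:hard}
For every constant $\delta\in(0,1/2)$, given a two-receiver game in normal form and an inverse-polynomial $\rho>0$, it is coNEXP-hard to distinguish the following cases.
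\begin{itemize}
\item \textbf{High:} $\OPT_\rho\ge1-\delta$.
\item \textbf{Low:} every scheme has a pure Bayes--Nash equilibrium in which the sender's utility is at most $\delta$.
\end{itemize}
Conversely, given a game in normal form and rationals $v$ and $\rho,\eps>0$, distinguishing $\OPT_\rho\ge v+\eps$ from $\OPT_\rho\le v$ is in coNEXP.
\end{theorem}

Since $\mathrm P\ne\mathrm{NEXP}$, no deterministic polynomial-time algorithm approximates the optimum within any constant factor. This holds for every solution concept between pure Bayes--Nash equilibrium and $\rho$-equilibrium.

We reduce from \emph{succinct two-prover games}. Such a game $\Gamma$ has constant parameters $d$ and $g$. It is given by a circuit that maps each $(\alpha,j)\in\{0,1\}^\ell\times[d]$ to a string $\nu(\alpha,j)\in\{0,1\}^\ell$ and a set $P(\alpha,j)\subseteq[g]^2$. A \emph{labeling} is a pair of maps $\pi,\pi':\{0,1\}^\ell\to[g]$. It satisfies the constraint $(\alpha,j)$ if $(\pi(\alpha),\pi'(\nu(\alpha,j)))\in P(\alpha,j)$. Let $\val(\Gamma)$ be the largest fraction of constraints that a labeling satisfies. By the PCP theorem for NEXP and parallel repetition \cite{BFL91,ALMSS98,Raz98}, for every $\delta>0$ there are $d$ and $g$ for which it is NEXP-hard to distinguish $\val(\Gamma)=1$ from $\val(\Gamma)\le\delta$.

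The next lemma lets the sender ask the questions and the receivers act as provers. We prove it at the end of the section.

\begin{lemma}\label{lem:simulate}
Fix $d,g$ and $\delta>0$. Given $\Gamma$, we can construct in polynomial time a two-receiver game and a polynomially bounded integer $M$ with the following properties.
\begin{enumerate}
\item[(a)] $\OPT_\rho\ge1-\val(\Gamma)-8M\rho$ for every $\rho\ge0$.
\item[(b)] For every scheme there is a map $\alpha:\Sigma_1\to\{0,1\}^\ell$ such that, for every labeling, some pure Bayes--Nash equilibrium gives the sender at most
\[
\delta+\Pr[\text{the labeling violates }(\alpha(\sigma_1),j)\text{ for some }j].
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Apply the lemma with $\rho=\delta/(16M)$ to a game with $\val(\Gamma)=1$ or $\val(\Gamma)\le\delta/2$. In the first case, (b) gives \textbf{Low}. In the second, (a) gives \textbf{High}.

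For the upper bound, apply Theorem~\ref{thm:revelation}(b) with accuracy $\eps/2$. Then $|\mathcal B|$ and $N^n$ are at most exponential in the input length. If $\OPT_\rho\le v$, then for each $\beta\in\mathcal B$ some distribution $p$ makes the right side of \eqref{eq:minimax} at most $v+\beta\rho$. We may take $p$ to be a basic solution of a linear program with $|\Theta|N^n+1$ constraints besides nonnegativity. It then has exponential support and exponential bit length, and each profile in its support has an exponentially long description. These distributions can be guessed and checked in exponential time. Conversely, their existence implies $V\le v$, and hence $\OPT_\rho\le v+\eps/2$.
\end{proof}

The same lemma shows that the number of signals in Theorem~\ref{thm:revelation} cannot be made polynomial in $k$, $1/\rho$ and $1/\eps$.

\begin{proposition}\label{prop:signals}
There is a constant $c>0$ such that, for infinitely many $m$, some two-receiver game of size $\poly(m)$ has the following properties. First, $\OPT_\rho\ge1/10$ for some $\rho=1/\poly(m)$. Second, every scheme with at most $2^{cm}$ signals per receiver has a pure Bayes--Nash equilibrium in which the sender's utility is at most $1/20$.
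\end{proposition}
\begin{proof}
Let $m$ be a large power of two, and choose $8m$ random generators in $\mathbb F_2^m$. By Hoeffding's inequality and a union bound, with high probability no linear functional equals $1$ on more than $3/4$ of them. For a small constant $c'>0$, a union bound also shows that with high probability no nonempty set of at most $c'm$ generators sums to zero. Fix generators with both properties. The normalized eigenvalues of their Cayley graph are at least $-1/2$, so every $2$-coloring leaves at least $1/4$ of its edges monochromatic. The graph also has no odd closed walk of length at most $c'm$.

Define $\Gamma$ with $d=g=2$ as follows. The question $\alpha$ names a vertex and a generator, and hence an edge. The string $\nu(\alpha,j)$ is the $j$th endpoint of that edge, padded with zeros. The two labels must be equal for $j=1$ and different for $j=2$. Each edge that is monochromatic under $\pi'$ violates a constraint, so $\val(\Gamma)\le7/8$. Apply Lemma~\ref{lem:simulate} with $\delta=1/40$ and $\rho=1/(320M)$. Part (a) gives $\OPT_\rho\ge1/10$.

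Now take a scheme with at most $N=2^{cm}$ signals per receiver. The distribution of $\alpha(\sigma_1)$ puts weights on at most $N$ edges. Discard the edges of weight below $1/(80N)$, and partition the rest by region growing \cite{LR99}. That is, grow a ball around an endpoint of a remaining edge until the weight leaving it is at most $1/80$ of the weight inside it, remove the ball, and repeat. The weight inside a ball is at least $1/(80N)$ at radius one, and grows by a factor $81/80$ at each further step. So each ball has radius $O(\log N)$, and for small enough $c$ it is bipartite. Coloring each ball properly leaves monochromatic weight at most $1/40$. Let $\pi'$ be this coloring, and let $\pi$ give each edge the color of its first endpoint. Part (b) now bounds the sender's utility by $1/20$.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:simulate}}

The sender will convey a long string to each receiver through his posterior. An action can report only a few bits of this string, so we check the reports with \emph{PCPs of proximity} \cite{BGHSV06,DR06}, in the following form. For constants $\eta,\delta'>0$, any circuit $C$ can be converted in polynomial time into a nonadaptive verifier that uses $O(\log|C|)$ random bits and reads $O(1)$ bits of an input $x$ and of a polynomially long proof. If $C(x)=1$, some proof is always accepted. If $x$ is at relative distance at least $\eta$ from every input that satisfies $C$, then every proof is accepted with probability at most $\delta'$.

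\medskip\noindent\textbf{Encoding the questions.}
Let $\Enc$ be an efficiently computable binary linear code for $\ell$-bit messages, with constant relative distance $4\eta$. A \emph{claim} is a pair $(j,P)$ with $j\in[d]$ and $P\subseteq[g]^2$. It is \emph{true} of $(\alpha,\alpha')$ if $\nu(\alpha,j)=\alpha'$ and $P(\alpha,j)=P$. For each claim, take a circuit that accepts exactly the pairs $(\Enc(\alpha),\Enc(\alpha'))$ of which the claim is true. Take its verifier with proximity $\eta$ and soundness $\delta'=\delta/(d2^{g^2})$. All these verifiers share a random string $\omega$ from a set $\Omega$ of polynomial size.

Let $X_1(\alpha)$ consist of a zero bit, then $\Enc(\alpha)$, and then one proof block for each claim. The block of the claim $(j,P(\alpha,j))$ holds a valid proof for $(\Enc(\alpha),\Enc(\nu(\alpha,j)))$, and the other blocks are zero. Let $X_2(\alpha')$ consist of a zero bit and $\Enc(\alpha')$, padded to the same length $M$.

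Given arbitrary strings $x_1,x_2\in\{0,1\}^M$, \emph{normalize} each by complementing it if its first bit is $1$. The verifiers run on the normalized strings. For each $\omega$, their decisions depend only on the bits of $x_i$ in a set $Q_i(\omega)\subseteq[M]$ that includes the first position. We pad these sets to a common constant size. We \emph{decode} $x_i$ to a message whose codeword is nearest to the code block of the normalized string. Every other codeword is then at relative distance at least $2\eta$ from that block. So if a claim is false of the decoded pair, the verifier's input is at relative distance at least $\eta$ from every satisfying input. By a union bound,
\begin{equation}\label{eq:sound}
\Pr_\omega[\text{some claim that is false of the decoded pair is accepted}]\le\delta\qquad\text{for all }x_1,x_2 .
\end{equation}

\medskip\noindent\textbf{The game.}
The state $(i,t,b)$ is uniform on $\{1,2\}\times[M]\times\{0,1\}$. An action of receiver $i$ consists of a string $\omega_i\in\Omega$, a reported bit for each position in $Q_i(\omega_i)$, and an answer in $[g]$. Receiver $i$ earns $1/4$ if $\omega_1=\omega_2$. He earns a further $1/4$ if the state is $(i,t,b)$, where $t\in Q_i(\omega_i)$ and $b$ is the bit he reported for $t$. The sender earns $0$ if $\omega_1=\omega_2$ and the pair of answers lies in $P$ for every claim $(j,P)$ that is accepted on the reported bits. Otherwise she earns $1$. The game has polynomial size.

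\medskip\noindent\textbf{Proof of (a).}
Draw $(\alpha,j)$ uniformly. Let $x_1$ and $x_2$ be $X_1(\alpha)$ and $X_2(\nu(\alpha,j))$, each complemented independently with probability $1/2$. Draw $(i,t)$ uniformly, and let the state be $(i,t,b)$, where $b$ is the $t$th bit of $x_i$. This state is uniformly distributed, so conditioning on it defines a scheme. The signals are $x_1$ and $x_2$.

Consider any $\rho$-equilibrium. A receiver can deviate by keeping his string $\omega_i$ and his answer, and correcting his reported bits to agree with $x_i$. The pair $(i,t)$ is independent of the signals and the strategies, so this gains $1/(8M)$ in expectation for each wrong bit. Hence some reported bit is wrong with probability at most $8M\rho$.

Suppose that no reported bit is wrong and the sender earns $0$. Then $\omega_1=\omega_2$, the claim $(j,P(\alpha,j))$ is accepted, and the answers lie in $P(\alpha,j)$. Once the strategy profile and the two complementations are fixed, the answers form a labeling that is independent of $(\alpha,j)$. So they lie in $P(\alpha,j)$ with probability at most $\val(\Gamma)$. This proves (a).

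\medskip\noindent\textbf{Proof of (b).}
Take any scheme. For a signal $\sigma_i$, define a string $x_i(\sigma_i)$ whose $t$th bit is a value $b$ maximizing $\Pr[\theta=(i,t,b)\mid\sigma_i]$. Let $\alpha(\sigma_1)$ and $\alpha'(\sigma_2)$ be the decodings of these strings. Fix a labeling $(\pi,\pi')$. For each $\omega\in\Omega$, consider the profile in which both receivers choose $\omega$, report the bits of $x_i(\sigma_i)$ on $Q_i(\omega)$, and answer $\pi(\alpha(\sigma_1))$ and $\pi'(\alpha'(\sigma_2))$ respectively.

This profile is a pure Bayes--Nash equilibrium. Changing $\omega_i$ loses $1/4$ and gains at most $1/4$. Given $\omega$, the reported bits are optimal, and the answers do not affect the receivers' payoffs.

The sender earns $1$ only if a false claim is accepted, or if the answers violate a true claim. In the second case the labeling violates $(\alpha(\sigma_1),j)$ for some $j$. By \eqref{eq:sound}, the bound in (b) holds on average over $\omega$, and therefore for some $\omega$. \qed

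\begin{thebibliography}{99}\small
\bibitem{AB19} I. Arieli and Y. Babichenko. Private Bayesian persuasion. \emph{J. Economic Theory} 182, 2019.
\bibitem{AKK99} S. Arora, D. Karger and M. Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. \emph{JCSS} 58, 1999.
\bibitem{ALMSS98} S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy. Proof verification and the hardness of approximation problems. \emph{JACM} 45, 1998.
\bibitem{BFL91} L. Babai, L. Fortnow and C. Lund. Non-deterministic exponential time has two-prover interactive protocols. \emph{Computational Complexity} 1, 1991.
\bibitem{BB17} Y. Babichenko and S. Barman. Algorithmic aspects of private Bayesian persuasion. \emph{ITCS}, 2017.
\bibitem{Baker94} B. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{JACM} 41, 1994.
\bibitem{BGHSV06} E. Ben-Sasson, O. Goldreich, P. Harsha, M. Sudan and S. Vadhan. Robust PCPs of proximity, shorter PCPs, and applications to coding. \emph{SIAM J. Computing} 36, 2006.
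\bibitem{BM16} D. Bergemann and S. Morris. Bayes correlated equilibrium and the comparison of information structures in games. \emph{Theoretical Economics} 11, 2016.
\bibitem{BM19} D. Bergemann and S. Morris. Information design: a unified perspective. \emph{J. Economic Literature} 57, 2019.
\bibitem{BlumM07} A. Blum and Y. Mansour. From external to internal regret. \emph{JMLR} 8, 2007.
\bibitem{BD} B. Brooks and S. Du. Dual reductions and the first-order approach for informationally robust mechanism design. Working paper.
\bibitem{DHK05} E. Demaine, M. Hajiaghayi and K. Kawarabayashi. Algorithmic graph minor theory: decomposition, approximation, and coloring. \emph{FOCS}, 2005.
\bibitem{DSS19} Y. Deng, J. Schneider and B. Sivan. Strategizing against no-regret learners. \emph{NeurIPS}, 2019.
\bibitem{DR06} I. Dinur and O. Reingold. Assignment testers: towards a combinatorial proof of the PCP theorem. \emph{SIAM J. Computing} 36, 2006.
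\bibitem{Dughmi17} S. Dughmi. Algorithmic information structure design: a survey. \emph{SIGecom Exchanges} 15(2), 2017.
\bibitem{DX17} S. Dughmi and H. Xu. Algorithmic persuasion with no externalities. \emph{EC}, 2017. arXiv:1609.06825.
\bibitem{Forges93} F. Forges. Five legitimate definitions of correlated equilibrium in games with incomplete information. \emph{Theory and Decision} 35, 1993.
\bibitem{FS97} Y. Freund and R. Schapire. A decision-theoretic generalization of on-line learning and an application to boosting. \emph{JCSS} 55, 1997.
\bibitem{HS89} S. Hart and D. Schmeidler. Existence of correlated equilibria. \emph{Mathematics of Operations Research} 14, 1989.
\bibitem{HST15} J. Hartline, V. Syrgkanis and \'E. Tardos. No-regret learning in Bayesian games. \emph{NeurIPS}, 2015.
\bibitem{IP25} N. Inostroza and A. Pavan. Adversarial coordination and public information design. \emph{Theoretical Economics} 20, 2025.
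\bibitem{KM97} A. Kajii and S. Morris. The robustness of equilibria to incomplete information. \emph{Econometrica} 65, 1997.
\bibitem{KKL09} S. Kakade, A. Kalai and K. Ligett. Playing games with approximation algorithms. \emph{SIAM J. Computing} 39, 2009.
\bibitem{KG11} E. Kamenica and M. Gentzkow. Bayesian persuasion. \emph{American Economic Review} 101, 2011.
\bibitem{LR99} T. Leighton and S. Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{JACM} 46, 1999.
\bibitem{LC25} T. Lin and Y. Chen. Generalized principal-agent problem with a learning agent. \emph{ICLR}, 2025. arXiv:2402.09721.
\bibitem{MPT20} L. Mathevet, J. Perego and I. Taneva. On information design in games. \emph{J. Political Economy} 128, 2020.
\bibitem{MR90} P. Milgrom and J. Roberts. Rationalizability, learning, and equilibrium in games with strategic complementarities. \emph{Econometrica} 58, 1990.
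\bibitem{MOT24} S. Morris, D. Oyama and S. Takahashi. Implementation via information design in binary-action supermodular games. \emph{Econometrica} 92, 2024.
\bibitem{Myerson97} R. Myerson. Dual reduction and elementary games. \emph{Games and Economic Behavior} 21, 1997.
\bibitem{Raz98} R. Raz. A parallel repetition theorem. \emph{SIAM J. Computing} 27, 1998.
\bibitem{Rubinstein89} A. Rubinstein. The electronic mail game: strategic behavior under ``almost common knowledge''. \emph{American Economic Review} 79, 1989.
\bibitem{SGK24} J. Shaki, J. Gan and S. Kraus. Bayesian persuasion with externalities: exploiting agent types. arXiv:2412.12859, 2024.
\bibitem{Veiel25} R. Veiel. \emph{Essays on Information Economics}. PhD thesis, MIT, 2025.
\bibitem{Xu20} H. Xu. On the tractability of public persuasion with no externalities. \emph{SODA}, 2020.
\bibitem{YZ24} K. Yang and H. Zhang. Computational aspects of Bayesian persuasion under approximate best response. arXiv:2402.07426, 2024.
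\bibitem{YZ14} Y. Yoshida and Y. Zhou. Approximation schemes via Sherali--Adams hierarchy for dense constraint satisfaction problems and assignment problems. \emph{ITCS}, 2014.
\bibitem{ZNX22} C. Zhou, T. H. Nguyen and H. Xu. Algorithmic information design in multi-player games: possibility and limits in singleton congestion. \emph{EC}, 2022. arXiv:2109.12445.
\bibitem{Ziegler20} G. Ziegler. Adversarial bilateral information design. Working paper, 2020.
\bibitem{Zinkevich03} M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. \emph{ICML}, 2003.
\end{thebibliography}

\end{document}
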